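\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\Ts}{T_{\mathrm{sup}}}
\newcommand{\FP}{F_{\mathrm{Pl}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The maximal Unruh temperature for arbitrary observers]{On the maximal Unruh temperature for arbitrary observers in spacetimes of maximal proper acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal proper acceleration $A$ is known to bound the Unruh temperature of hyperbolic observers by $\Tm=\hbar A/(2\pi ck_B)$. In this work the bound is extended to all world lines, with no assumption of stationarity or slow variation. It is proved that a detector with gap $E\leq k_B\Tm$, weakly coupled for a long time to a massless scalar field, never registers a temperature above $\Tm$, and the case of equality is characterized. This range of gaps is optimal up to a factor $3\pi/4$. For large gaps, the supremum of $k_BT$ over all world lines is shown to be $E/[\ln(512x^2/9)+O(1/x)]$, where $x=cE/\hbar A$. For a massive field, the temperature is unbounded at every gap below the mass.
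\end{abstract}
\maketitle

\section{Introduction}
Soon after Caianiello proposed that proper acceleration has an upper bound $A$ \cite{Caianiello}, the proposal was combined with Unruh's formula $T=a/2\pi$ \cite{Unruh} to suggest a maximal temperature \cite{Brandt,CL},
\begin{align*}
\Tm=\frac{A}{2\pi}\qquad(\hbar=c=k_B=1).
\end{align*}
Gallego Torrom\'e obtained this conclusion in spacetimes whose metric depends on the acceleration of the probe \cite{GT,GT2}. His argument concerns hyperbolic observers, for which that metric is a constant multiple of the Minkowski metric. It leaves open whether $\Tm$ limits the temperature measured in any other state of motion.

For other motions, the temperature $T(E)$ registered by a detector depends on its energy gap $E$, and it has been studied one family of world lines at a time. The stationary world lines were classified by Letaw \cite{Letaw}. Good, Ju\'arez-Aubry, Moustos and Temirkhan gave numerical evidence that the non-hyperbolic ones are colder than $a/2\pi$ at small gaps and hotter at large gaps \cite{Good}. There are also asymptotic results for circular and drifted Rindler motion \cite{Biermann,PL}, expansions for slowly varying acceleration \cite{BV}, studies of oscillatory motion \cite{Doukas} and a recent analysis of the large gap decay for analytic bursts of acceleration \cite{Matsuda}. We know of no earlier bound on $T(E)$ that holds for all world lines of bounded acceleration.

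In this paper we prove such a bound with the optimal constant: $T(E)\leq\Tm$ for every world line and every gap $E\leq\Tm$. The acceleration may change in size and direction arbitrarily fast. Some restriction on the gap is necessary, since the inequality fails at every $E\geq\frac{3\pi}{4}\Tm$. We also find what replaces it at large gaps, where the highest attainable temperature grows as $E/(2\ln(E/A))$.

The paper is organized as follows. \emph{Section} \ref{sec:kin} contains the kinematics and the long time averages. In \emph{section} \ref{sec:main} we describe the detector, prove the main result (Theorem \ref{thm:main}), and then treat larger gaps and massive fields. \emph{Section} \ref{sec:bunch} applies the results to the model of particle bunches of \cite{GT}. In \emph{section} \ref{sec:disc} we compare with other approaches and state what remains open.

\section{World lines in spacetimes of maximal proper acceleration}\label{sec:kin}

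\subsection{Admissible world lines}
Let $(M_4,\eta)$ be Minkowski spacetime, with signature $(-1,1,1,1)$. Let $\vartheta:\mathbb{R}\to M_4$ be a smooth timelike curve, parameterized by the proper time $\tau$ of $\eta$, with proper acceleration $a(\tau)$. In the theory of \cite{GT}, the metric probed along $\vartheta$, the time of a co-moving clock and the rest mass of a body of inertial mass $m$ are
\begin{align}\label{eq:g}
g=\varrho^2\eta,\qquad ds=\varrho\,d\tau,\qquad \tilde m=m/\varrho,\qquad\text{where }\varrho=\sqrt{1-a^2/A^2}.
\end{align}
We call $\vartheta$ \emph{admissible} if $a(\tau)<A$ for all $\tau$. Unless $A$ is displayed, we use units in which $A=1$.

\subsection{Comparison with hyperbolic motion}
Let $e_i$ be a Fermi--Walker transported triad, so that $\ddot\vartheta=\sum a_ie_i$ and $\dot e_i=a_i\dot\vartheta$. The vector $\ba=(a_i)$ has Euclidean norm $a$. For $r<t$ we put $u=t-r$ and
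\begin{align*}
C(r,t)&=-\eta\big(\dot\vartheta(r),\dot\vartheta(t)\big),\qquad \omega(r,t)=1-\ba(r)\cdot\ba(t)\geq0,\\
S(r,t)&=-\eta\big(\vartheta(t)-\vartheta(r),\vartheta(t)-\vartheta(r)\big)=\iint_{[r,t]^2}C(x,y)\,dx\,dy .
\end{align*}
On the hyperbola of unit acceleration, $\omega=0$, $C=\cosh u$ and $S$ is equal to
\begin{align*}
h(u)=2\cosh u-2=e^u(1-e^{-u})^2 .
\end{align*}

\begin{lemma}\label{lem:kin}
The difference $\Gamma(r,t)=\cosh u-C(r,t)$ satisfies
\begin{align}\label{eq:Gamma}
\Gamma(r,t)=\iint_{r<x<y<t}C(r,x)\,\omega(x,y)\cosh(t-y)\,dx\,dy .
\end{align}
In particular,
\begin{align}\label{eq:schur}
1\leq C\leq\cosh u,\qquad u^2\leq S\leq h(u).
\end{align}
\end{lemma}
\begin{proof}
Contracting the transport equations with $\dot\vartheta(r)$ and eliminating the functions $\eta(\dot\vartheta(r),e_i(t))$, which vanish at $t=r$, gives
\begin{align}\label{eq:volterra}
\partial_tC(r,t)=\int_r^tC(r,x)\,\ba(x)\cdot\ba(t)\,dx .
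\end{align}
Hence $Y(t)=\int_r^t\Gamma(r,x)\,dx$ solves $Y''-Y=\int_r^tC(r,x)\omega(x,t)\,dx$ with $Y(r)=Y'(r)=0$. Variation of constants yields \eqref{eq:Gamma}. Since $C\geq1$ for any two future unit vectors, it follows that $\Gamma\geq0$. The bounds on $S$ follow by integration.
\end{proof}

The inequalities \eqref{eq:schur} are not new. They are of Schur type \cite{Ni}, and the Fermi--Walker equations were applied to $S$ by Minguzzi \cite{Minguzzi}. What we shall need is the identity \eqref{eq:Gamma}, which bounds $\Gamma$ from both sides linearly in $\omega$.

\subsection{Long time averages}
Fix $\chi\in C_c^\infty(\mathbb{R})$ with $\chi\geq0$ and $\int\chi^2=1$. Take any sequence of admissible world lines $\vartheta_j$, which may all coincide, and any durations $\lambda_j\to\infty$. Put $\chi_j(\tau)=\lambda_j^{-1/2}\chi(\tau/\lambda_j)$. For a function $f$ of two points of the world line, we write
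\begin{align*}
\av{f}(u)=\lim_{j\to\infty}\int\chi_j(\tau)^2f_{\vartheta_j}(\tau,\tau+u)\,d\tau .
\end{align*}
Replacing $\chi_j(\tau)^2$ by $\chi_j(\tau+x)\chi_j(\tau+y)$ changes the weight by $O((|x|+|y|)/\lambda_j)$ in $L^1$. Averages of bounded functions are therefore unaffected by this replacement, and in particular by translations of $\tau$.

By \eqref{eq:schur}, \eqref{eq:volterra} and the Arzel\`a--Ascoli theorem, the averages $\av{C}$, $\av{S}$ and $\av{1/S}$ exist for all $u>0$ along a subsequence. By Plancherel's theorem,
\begin{align*}
\int\chi_j(\tau)\chi_j(\tau+z)\,\ba(\tau)\cdot\ba(\tau+z)\,d\tau=\int\cos(kz)\,d\nu_j(k),
\end{align*}
where $\nu_j$ is a positive measure on $[0,\infty)$ of mass at most $1$. Along a further subsequence, $\nu_j$ converges vaguely to a measure $\nu$ of mass $|\nu|\leq1$.

\begin{definition}
A \emph{run} is a sequence $(\vartheta_j,\lambda_j)$ for which these limits exist. The measure $\nu$ is its \emph{acceleration spectrum}.
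\end{definition}

Since every sequence contains a run, this notion places no restriction on the motion. By the Riemann--Lebesgue lemma, when tested against an integrable function of $z$, the average of $\omega(\tau,\tau+z)$ converges to
\begin{align*}
\bar\omega(z)=1-\int\cos(kz)\,d\nu(k)\geq0 .
\end{align*}
The function
\begin{align}\label{eq:Omega}
\Omega(\mu)=\mu^3\int_0^\infty e^{-\mu z}\bar\omega(z)\,dz=\mu^2(1-|\nu|)+\int\frac{\mu^2k^2}{\mu^2+k^2}\,d\nu(k)
\end{align}
is non-decreasing in $\mu>0$. We call $\Omega:=\Omega(6/5)$ the \emph{defect} of the run. It vanishes exactly when $\nu$ is the unit mass at $k=0$, which is the spectrum of the hyperbola of maximal acceleration.

\section{On the Unruh temperature for arbitrary observers}\label{sec:main}

\subsection{The detector and its temperature}
Consider a two-level system whose inertial masses differ by $E$. By \eqref{eq:g}, its levels accumulate the relative phase $\int(E/\varrho)\,ds=E\tau$. Let $\phi$ be the massless scalar field on $(M_4,\eta)$, in its vacuum state. We assume that the system couples to the conformally rescaled field $\phi/\varrho$, so that the interaction is proportional to $(\phi/\varrho)\,ds=\phi\,d\tau$. This assumption defines our model. It leads to the ordinary Unruh--DeWitt detector, and for hyperbolic observers it gives the temperature $a/2\pi$ found in \cite{GT}.

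In first order perturbation theory, the response function for a smooth world line and the switching $\chi_j$ is \cite[eq.~(5.1)]{Satz}
\begin{align}\label{eq:satz}
\mathcal F_j(E)=\mathcal F^{\rm in}_j(E)+\frac1{2\pi^2}\int_0^\infty\! du\,\cos(Eu)\int\! d\tau\,\chi_j(\tau)\chi_j(\tau+u)\Big[\frac1{u^2}-\frac1{S(\tau,\tau+u)}\Big].
\end{align}
With our normalization of $\chi_j$, this is a response per unit time. The inertial term $\mathcal F^{\rm in}_j(E)$ tends to $\max(-E,0)/2\pi$. By \eqref{eq:schur}, the bracket lies between $0$ and $u^{-2}-1/h(u)$, whose integral over $u>0$ is $1/2$. By dominated convergence, every run has the excitation rate
\begin{align}\label{eq:F}
F(E)=\frac1{2\pi^2}\int_0^\infty\cos(Eu)\Big[\frac1{u^2}-\av{1/S}(u)\Big]du\geq0\qquad(E>0)
\end{align}
and the de-excitation rate $F(E)+E/2\pi$. As in \cite{Good,Biermann}, the temperature is defined by detailed balance,
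\begin{align}\label{eq:T}
e^{E/T(E)}=1+\frac{E}{2\pi F(E)},
\end{align}
with $T=0$ if $F=0$. It is an increasing function of $F(E)$. We denote by $\Ts(E)$ its supremum over all runs.

For $S=h$, formula \eqref{eq:F} gives the Planck rate at the temperature $\Tm$, namely $\FP(E)=E/[2\pi(e^{2\pi E}-1)]$. Therefore
\begin{align}\label{eq:D}
\FP(E)-F(E)=\frac1{2\pi^2}\int_0^\infty\cos(Eu)D(u)\,du,\qquad D=\av{1/S}-\frac1h\geq0 .
\end{align}

\subsection{The maximal temperature for all world lines}
\begin{theorem}\label{thm:main}
For every run and every gap $0<E\leq\Tm$,
\begin{align}\label{eq:main}
F(E)\leq\FP(E)-\frac{\Omega}{2000\,\pi^2}.
\end{align}
Consequently $T(E)\leq\Tm$, with equality if and only if the defect vanishes, and $\Ts(E)=\Tm$.
\end{theorem}

The positivity of $D$ settles only the limit $E\to0$. For $E>0$ the cosine in \eqref{eq:D} is negative at some large separations, and $D$ may be arbitrarily small. We must therefore control $D$ at large separations linearly by its values at small ones. The following three claims do this.

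\begin{lemma}\label{lem:claims}
For every run:
\begin{enumerate}
\item If $0<E\leq1/2\pi$, then
\begin{align*}
\int_0^{1/E}(1-E^2u^2)\,D(u)\,du\geq0.017\,\Omega .
\end{align*}
\item If $0<v\leq u$, then $D(u)\leq D(v)+\dfrac{u}{2h(v)}\,\Omega$.
\item If $u\geq6$ and $n$ is a positive integer, then
\begin{align*}
D(u)\leq\frac{D(u/n)}{n^2}+\Big[e^{-u/2}+\frac{5\,e^{u/10}}{9n^2h(u/n)}\Big]\Omega .
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $*$ denote convolution on $[0,\infty)$. Inserting $1\leq C(r,x)\leq\cosh(x-r)$ in \eqref{eq:Gamma} and averaging, we obtain
\begin{align}\label{eq:two}
\bar\omega*\sinh\leq\av{\Gamma}\leq\bar\omega*K,\qquad K(z)=(\cosh*\cosh)(z)=\tfrac12(z\cosh z+\sinh z).
\end{align}
Moreover,
\begin{align}\label{eq:hS}
h(u)-\av{S}(u)=2\int_0^u(u-z)\av{\Gamma}(z)\,dz .
\end{align}

\emph{Claim (1).} Since $S\leq h$, we have $D\geq(h-\av S)/h^2$. By \eqref{eq:two} and \eqref{eq:hS},
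\begin{align*}
D\geq D_0:=h^{-2}\cdot(\bar\omega*B)\geq0,\qquad B(u)=2(\sinh u-u).
\end{align*}
The Laplace transform of $\bar\omega*B$ is $G(\mu)=2\Omega(\mu)/[\mu^5(\mu^2-1)]$ for $\mu>1$. By \eqref{eq:Omega}, $G$ is a superposition, with non-negative coefficients, of the functions
\begin{align*}
\frac1{\mu^3(\mu^2-1)}\qquad\text{and}\qquad\frac1{\mu^3(\mu^2-1)(\mu^2+k^2)} .
\end{align*}
For $f=\prod_l(\mu-z_l)^{-1}$ one has $f''/f=\big(\sum_l(\mu-z_l)^{-1}\big)^2+\sum_l(\mu-z_l)^{-2}$. As $|\mu\pm ik|\geq\mu$, it follows that $G''\leq qG$, where
\begin{align*}
q(\mu)=\Big(\frac5\mu+\frac1{\mu-1}+\frac1{\mu+1}\Big)^2+\frac5{\mu^2}+\frac1{(\mu-1)^2}+\frac1{(\mu+1)^2} .
\end{align*}
This function is decreasing, with $q(2)=307/18$ and $q(3)=161/24$. Thus $E^2q(2)<0.44$, and $E^2q(n)<0.17$ for $n\geq3$. Expanding $h^{-2}=\sum_{n\geq2}\frac{n^3-n}{6}e^{-nu}$ and using $\Omega(n)\geq\Omega$, we get
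\begin{align*}
\int_0^{1/E}(1-E^2u^2)D\,du&\geq\int_0^\infty(1-E^2u^2)D_0\,du=\sum_{n\geq2}\frac{n^3-n}6\big[G(n)-E^2G''(n)\big]\\
&\geq\sum_{n\geq2}\frac{\Omega(n)}{3n^4}\big[1-E^2q(n)\big]\geq\Big[\frac{0.56}{48}+0.83\sum_{n\geq3}\frac1{3n^4}\Big]\Omega .
\end{align*}
The last sum is $\frac13(\frac{\pi^4}{90}-\frac{17}{16})>0.0066$, so the bracket exceeds $0.017$.

\emph{Claim (2).} Put $\varphi=1-S/h\in[0,1]$, so that $D=\av{\varphi/S}$. By \eqref{eq:two} and \eqref{eq:hS}, $h-\av S\leq\bar\omega*L$ with $L(u)=u\cosh u-\sinh u$. The function $e^{-u}L(u)$ is increasing, because $L'-L=\sinh u-ue^{-u}\geq0$. Hence $(\bar\omega*L)(u)\leq L(u)\Omega(1)$. Since $L\leq uh/2$ and $\Omega(1)\leq\Omega$,
\begin{align}\label{eq:phi}
\av{\varphi}(u)\leq u\,\Omega/2 .
\end{align}
Now $S(r,r+u)\geq S(r,r+v)$, and so
\begin{align*}
\frac{\varphi(r,r+u)}{S(r,r+u)}\leq\Big[\frac1{S(r,r+v)}-\frac1{h(v)}\Big]+\frac{\varphi(r,r+u)}{h(v)} .
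\end{align*}
The claim follows by averaging.

\emph{Claim (3).} Maximizing each term separately, we find
\begin{align*}
K(z)e^{-6z/5}&=\tfrac14\big[(z+1)e^{-z/5}+(z-1)e^{-11z/5}\big]\\
&\leq\tfrac14\big[5e^{-4/5}+\tfrac5{11}e^{-16/5}\big]<0.57<\tfrac13\big(\tfrac65\big)^3 .
\end{align*}
Thus \eqref{eq:two} gives $\av\Gamma(z)\leq\frac13e^{6z/5}\,\Omega$.

Let $\ell=u/2\geq3$, and let $S_\ell\leq S$ be the integral of $C$ over the part of $[r,t]^2$ where $|x-y|\leq\ell$. On the unit hyperbola this integral has the value
\begin{align*}
\Sigma=2\ell\sinh\ell+h(\ell)=(\ell+1)e^\ell-(\ell-1)e^{-\ell}-2\geq\big(\ell+\tfrac56\big)e^\ell .
\end{align*}
By \eqref{eq:schur}, the function $\psi=1-S_\ell/\Sigma$ takes values in $[0,1]$. Its average satisfies
\begin{align}\label{eq:psi}
\av\psi\leq\frac{2\Omega}{3\Sigma}\int_{-\infty}^\ell(2\ell-z)e^{6z/5}dz=\frac{5\Omega}{9\Sigma}\big(\ell+\tfrac56\big)e^{6\ell/5}\leq\frac59e^{u/10}\,\Omega .
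\end{align}
Divide $[r,t]$ into $n$ equal parts, with squared chords $S_1,\dots,S_n$. The reverse triangle inequality $\sqrt S\geq\sum\sqrt{S_i}$ and the convexity of $x^{-2}$ give $1/S\leq n^{-3}\sum1/S_i$. Also, $S\geq S_\ell$ gives $1/S\leq1/\Sigma+\psi/S$. Using $0\leq\varphi,\psi\leq1$, we obtain
\begin{align*}
\frac\varphi S\leq\frac\varphi\Sigma+\frac\psi S\leq\frac\varphi\Sigma+\frac1{n^3}\sum_{i=1}^n\Big[\frac1{S_i}-\frac1{h(u/n)}\Big]+\frac\psi{n^2h(u/n)} .
\end{align*}
Averaging and using \eqref{eq:phi} and \eqref{eq:psi} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We bound $D$ from above wherever $\cos(Eu)<0$. On $\pi/2<Eu<2$ we use claim (3) with $n=2$, and on $2<Eu<3\pi/2$ we use it with $n=3$. This is allowed because $u>\pi^2>6$ there. On each later negative half period we use claim (2) with $v=u-\pi/E$, so that the term $D(v)$ cancels against the preceding positive half period. After rescaling the variable in the terms $D(u/n)$, we obtain
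\begin{align}\label{eq:split}
\int_0^\infty\cos(Eu)D(u)\,du\geq\int_0^{\pi/2E}b(Eu)D(u)\,du-(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)\,\Omega,
\end{align}
where
\begin{align*}
b(y)=\cos y+\tfrac12\cos(2y)\,\mathbf 1_{(\pi/4,\,1)}(y)+\tfrac13\cos(3y)\,\mathbf 1_{(2/3,\,\pi/2)}(y).
\end{align*}
All the arguments of $h$ that occur exceed $4$, where $1/h(v)\leq1.04\,e^{-v}$. We may therefore take
\begin{align*}
\epsilon_1&=\int_{\pi/2E}^{3\pi/2E}|\cos Eu|\,e^{-u/2}du,&
\epsilon_2&=\frac{5.2}{36}\int_{\pi/2E}^{2/E}|\cos Eu|\,e^{-2u/5}du,\\
\epsilon_3&=\frac{5.2}{81}\int_{2/E}^{3\pi/2E}|\cos Eu|\,e^{-7u/30}du,&
\epsilon_4&=1.04\int_{3\pi^2}^\infty ve^{-v}dv .
\end{align*}

We first show that $b(y)\geq\max(1-y^2,0)$ on $(0,\pi/2)$.
\begin{itemize}
\item For $y\leq\pi/4$ we use $\cos y\geq1-y^2/2$. If $y>2/3$, we add the inequality $\frac13\cos3y\geq\frac\pi6-y\geq\frac12-y\geq-y^2/2$.
\item On $[\pi/4,1]$, let $f(y)=\cos y+\frac12\cos2y+\frac13\cos3y-1+y^2$. Then $f(1)>0.0022$, $|f'(1)|<0.11$ and $f''=2-\cos y-2\cos2y-3\cos3y\geq2+\sqrt2>3$. By Taylor's formula, $f>0.0022-0.11^2/6>0$.
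\item For $y\geq1$ we have $b=\frac43\cos^3y\geq0$.
\end{itemize}
By claim (1), the integral on the right side of \eqref{eq:split} is at least $0.017\,\Omega$.

We next estimate the errors. After the substitution $x=Eu$, the first three depend on $E$ only through a factor $E^{-1}e^{-\kappa x/E}$ with $\kappa x\geq7/15$. This factor increases with $E$ for $E<\kappa x$, so it is enough to take $E=1/2\pi$. A primitive of $-e^{-\kappa u}\cos Eu$ is $e^{-\kappa u}(\kappa\cos Eu-E\sin Eu)/(\kappa^2+E^2)$. It shows that the three integrals are smaller than $0.0042$, $0.0056$ and $0.164$ respectively. Hence
\begin{align*}
\epsilon_1<0.0042,\qquad\epsilon_2<0.0009,\qquad\epsilon_3<0.0106,\qquad\epsilon_4<10^{-9}.
\end{align*}
The sum is less than $0.016$. Thus the right side of \eqref{eq:split} is at least $0.001\,\Omega$, and \eqref{eq:D} gives \eqref{eq:main}.

If $\Omega>0$, then $T(E)<\Tm$. If $\Omega=0$, then \eqref{eq:phi} gives $D\leq\av\varphi/u^2=0$, and $T(E)=\Tm$. This case occurs for a run of hyperbolas with $a_j\uparrow1$.
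\end{proof}

\begin{remark}\label{rem:sr}
\upshape The proof uses only that $a\leq A$ for some constant $A$. In ordinary special relativity, any world line with $a_*=\sup a<\infty$ therefore satisfies $T(E)\leq a_*/2\pi$ for $0<E\leq a_*/2\pi$. On a stationary world line with non-zero torsion, $\ba(\tau)\cdot\ba(\tau+z)$ is independent of $\tau$ and is not identically $a^2$, so the inequality is strict. This proves, on an explicit range of gaps, the dip below the Unruh temperature observed in \cite{Good}.
\end{remark}

\subsection{The highest temperature at larger gaps}
\begin{theorem}\label{thm:high}
The supremum of the temperature over all runs has the following properties:
\begin{enumerate}
\item $\Ts(E)\leq E/\ln(1+E/\Tm)$ for all $E>0$.
\item $\Ts(E)>\Tm$ for all $E\geq\frac{3\pi}4\Tm$.
\item As $E/A\to\infty$,
\begin{align*}
\sup F(E)=\frac{9A^2}{1024\,\pi E}+O\Big(\frac{A^3}{E^2}\Big),\qquad
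\Ts(E)=\frac{E}{\ln\big(\frac{512E^2}{9A^2}\big)+O(A/E)} .
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \eqref{eq:T}, because \eqref{eq:schur} and \eqref{eq:F} give $F\leq1/4\pi^2$.

Part (2) restates a known property of the cusped world line \cite{Letaw,Good}. As its acceleration tends to $1$, we have $S=u^2+u^4/12$ and $F=e^{-2\sqrt3E}/(8\sqrt3\pi)$. Thus
\begin{align*}
\frac{F}{\FP}=\frac{\sinh\pi E}{2\sqrt3E}\,e^{(\pi-2\sqrt3)E}.
\end{align*}
This function is log-convex, smaller than $1$ at $E=0$ and larger than $1.002$ at $E=3/8$. Hence it exceeds $1$ for all $E\geq3/8$.

For part (3), fix $r$, let primes denote derivatives in $u=t-r$, and write $S=u^2+Q+P$, where
\begin{align*}
Q=2\iint_{r<x<y<t}(x-r)(t-y)\,\ba(x)\cdot\ba(y)\,dx\,dy .
\end{align*}
Below, $i=0,1,2$ and all implied constants are independent of the world line. Clearly $Q^{(i)}=O(u^{4-i})$. Integrating \eqref{eq:volterra} over its first argument gives
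\begin{align}\label{eq:Spp}
S''=2+\int_r^t\ba(x)\cdot\ba(t)\,\partial_xS(r,x)\,dx .
\end{align}
By \eqref{eq:schur}, $2u\leq S'\leq2\sinh u$. It follows that $P^{(i)}=O(u^{6-i})$ for $u\leq1$. Let $\zeta(u)=2(1-\cos u)/u^2$ and
\begin{align*}
Z=\frac1{u^2}-\frac1S-\frac{\zeta Q}{u^4}=\frac P{u^4}-\frac{(Q+P)^2}{u^4S}+\frac{(1-\zeta)Q}{u^4} .
\end{align*}
The second expression shows that $Z^{(i)}=O(u^{2-i})$ for $u\leq1$.

Equation \eqref{eq:Spp} also gives $|S''|\leq2+S$, and hence $(S')^2\leq4S+S^2$. For $u\geq1$ this implies $(1/S)^{(i)}=O(1/S)=O(u^{-2})$, and the first expression shows that $Z^{(i)}=O(u^{-2})$. Two integrations by parts now give $\int_0^\infty\cos(Eu)Z\,du=O(E^{-2})$.

It remains to evaluate the contribution of $\zeta Q/u^4$ to \eqref{eq:F}. With $x_+=\max(x,0)$, we have
\begin{align*}
\frac{\av Q}{u^4}=\frac13\int d\nu(k)\int_0^1(1-\xi)^3\cos(k\xi u)\,d\xi,\qquad\int_0^\infty\zeta(u)\cos(pu)\,du=\pi(1-|p|)_+ .
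\end{align*}
Since $\zeta$ is integrable, Fubini's theorem gives, for $E\geq2$,
\begin{align}\label{eq:high}
F(E)=\frac1{12\pi}\int_{k>0}d\nu(k)\int_{-1}^1(1-|p|)\,\frac{(k-E-p)_+^3}{k^4}\,dp+O(E^{-2}).
\end{align}
For $x>0$, the maximum of $(k-x)_+^3/k^4$ is $27/(256x)$, attained at $k=4x$. Hence $F(E)\leq9/[1024\pi(E-1)]+O(E^{-2})$.

Conversely, the world line with $\ba=a(\cos4E\tau,\sin4E\tau,0)$ is a uniform circular motion of speed $a/4E$, and its spectrum is $\nu=a^2\delta_{4E}$. Letting $a\uparrow1$ in \eqref{eq:high} gives $F(E)=9/(1024\pi E)+O(E^{-2})$. The formula for $\Ts$ follows from \eqref{eq:T}.
\end{proof}

That $T/a$ can be arbitrarily large already follows from the large gap formulas for circular motion \cite[eqs.~(3.5), (3.6)]{Biermann}, and the cubic profile in \eqref{eq:high} is the familiar spectrum of slow circular motion. The new content of part (3) is that, to the stated order, no other world line does better than a circle of speed $A/4E$.

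\subsection{Massive fields}
The result of \cite{GT} for hyperbolic observers covers massive fields too. For general observers, the restriction to massless fields in Theorem \ref{thm:main} cannot be removed.

\begin{proposition}
For a scalar field of mass $m>0$, any gap $0<E<m$ and any $a>0$, the detailed balance temperature is unbounded over the circular world lines of proper acceleration $a$.
\end{proposition}
\begin{proof}
Let the circle have radius $R$, angular velocity $w$, speed $v=Rw$ and Lorentz factor $\gamma$, so that $a=\gamma^2vw$. Expanding the plane wave modes in Bessel functions gives the standard excitation and de-excitation rates
\begin{align*}
F_\pm=\frac1{4\pi\gamma}\sum_np_n\int_0^\pi J_n^2(p_nR\sin\theta)\sin\theta\,d\theta,\qquad p_n=\sqrt{(nw\mp E/\gamma)^2-m^2},
\end{align*}
where the sum runs over $nw\mp E/\gamma>m$. Since $E<m$, only $n\geq1$ occurs.

Let $v\to0$ with $a$ fixed, so that $w\to\infty$. Then $p_1=w(1+o(1))$, and eventually $p_n\leq2nw$ for all $n$. The bound $|J_n(x)|\leq(x/2)^n/n!$ shows that the terms with $n\geq2$ contribute $O(wv^4)$. The term $n=1$ gives $F_\pm=\frac{wv^2}{12\pi}(1+o(1))$. For small $v$ we also have $F_->F_+$, because $J_n$ is increasing on $[0,n]$. Hence $E/\ln(F_-/F_+)\to+\infty$.
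\end{proof}

\section{The Unruh temperature of non-uniformly accelerated bunches}\label{sec:bunch}
In the electrodynamic model of \cite{GT}, a stable bunch of $N$ electrons has a maximal acceleration proportional to $1/N$, which leads to the estimate $\Tm\approx4.8\cdot10^{10}/N$ K. We take this value as given. For $N=10^8$ it corresponds to $480$ K, or $k_B\Tm\approx41$ meV.

A real bunch has a varying longitudinal acceleration and oscillates transversally. By Theorem \ref{thm:main}, no such motion raises the long time temperature above $480$ K for a detector with a gap up to $41$ meV. By Theorem \ref{thm:high}, for each gap above about $0.1$ eV some admissible motion does exceed this temperature. A reading above $\Tm$ would therefore contradict the assumed maximal acceleration in the first range, but not by itself in the second. These statements concern the scalar detector and times long compared with $1/A$. A prediction for a laser-plasma experiment would also require the electromagnetic coupling and the finite duration of the pulse.

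\section{Conclusion and Discussion}\label{sec:disc}
The maximal temperature $\Tm=A/2\pi$, obtained in \cite{GT} for hyperbolic observers, is the exact supremum over all observers for a massless scalar field and gaps $E\leq\Tm$. Because the world line may change within a run, the bound on the rate is uniform: for each such $E$ and each $\varepsilon>0$, there is a duration beyond which the response \eqref{eq:satz} is at most $\FP(E)+\varepsilon$ for all admissible world lines. On the other hand, a maximal acceleration does not imply any bound on the detector temperature that is independent of the gap.

This last conclusion should be distinguished from that of Benedetto and Feoli \cite{BF}, who found an unbounded temperature for hyperbolic observers in Caianiello's geometry. In the present setting, referring the temperature of a hyperbolic observer to the rest energy gap $E/\varrho$ instead of the inertial gap $E$ would multiply it by $1/\varrho$, which diverges as $a\to A$. We have kept the normalization that agrees with \cite{GT}. The growth in Theorem \ref{thm:high} comes from the rotation of the acceleration, and it persists when $a$ is far below $A$.

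Our results hold at first order in the coupling and in the long time limit. We have not determined the exact gap up to which $\Ts(E)=\Tm$. Theorems \ref{thm:main} and \ref{thm:high} place it between $A/2\pi$ and $3A/8$. Finding this threshold, and the world line that first exceeds $\Tm$, remains open.

\end{document}
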